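# Taking Turns: Optimal Punishment and Efficient Collusion in Cournot Duopoly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu (1986) solved for optimal symmetric punishments in repeated Cournot competition and reduced the unrestricted problem to a class of nonstationary efficient paths. This paper determines those paths, and the optimal penal code, in the linear duopoly at every discount factor below the threshold for full collusion. That threshold is about 0.16, against 9/32 under symmetric punishments. Efficient play follows a continuous, single-peaked map of an interval. On every asymmetric efficient path, the larger and the smaller firm trade places each period. Near the threshold, play converges to a rotation in which the larger firm produces exactly the monopoly output. At low discount factors, efficient collusion can be chaotic.

**JEL Codes:** C73, D43, L13

**Keywords:** Repeated Games, Optimal Penal Codes, Cournot Competition, Collusion, Chaos

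> *So the last shall be first, and the first last.*
> Matthew 20:16

## 1 Introduction

What a cartel can achieve depends on how it treats a member who cheats. The standard answer is a price war: all firms expand output for one period and then return to collusion. Abreu (1986) showed that this stick-and-carrot scheme is the harshest punishment that treats the firms alike.

But only one firm has cheated, so equal treatment is wasteful. Asymmetric punishments do better, and Abreu showed that they too lead into an efficient equilibrium. The difficulty is that this equilibrium is itself asymmetric. He found that such paths are highly nonstationary and sometimes reverse the firms' relative payoffs, but did not obtain their law of motion. How much harsher is the optimal punishment? When do reversals occur? Does the cartel ever settle down?

I answer these questions for two firms with linear demand and constant marginal cost, in the range where incentives prevent full collusion. There are three findings:

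1. Optimal punishments lower the critical discount factor from $9/32\approx0.28$ to a number between $0.156$ and $0.161$.
2. Once the firms are treated unequally, they exchange places in every period, and their market shares never converge.
3. The long run can be simple or complicated. Near the critical discount factor, play approaches a two-period rotation. At low discount factors, there are efficient paths of every even period and uncountably many that approach no cycle.

The analysis rests on a change of variables. The cartel's problem is not convex in quantities, but it is convex in profits and the *squared* price–cost margin. Efficient paths are therefore pinned down by their initial payoffs, and first-order conditions characterize them.

Section 2 sets out the model, and Section 3 works through an example. Section 4 contains the results. Section 5 discusses their implications and scope, and Section 6 concludes. All proofs are in the Appendix.

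**Related Literature.** The closest work is Abreu (1986). The two-phase form of the optimal punishment and the possibility of reversals are his. The convexity, the law of motion and the long-run results are, to my knowledge, new. Applications usually retain symmetric punishments (Lambertini and Sasaki, 1999; Billette de Villemeur et al., 2012). Punishments in which the deviator repents by cutting output appear in Segerstrom (1988) and Farrell and Maskin (1989).

Equilibrium payoff sets can be computed numerically (Cronshaw, 1997; Judd et al., 2003). With two players, finitely many actions and public randomization, they are polygons (Abreu and Sannikov, 2014). Those results do not describe efficient dynamics with continuous quantities.

Tracking incentives through rising Pareto weights is a standard method (Kocherlakota, 1996; Marcet and Marimon, 2019). When only one party can renege, Ray (2002) shows that constrained efficient agreements eventually favor that party. Here both can renege, and neither stays favored.

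Chaos in duopoly is known under myopic adjustment (Rand, 1978) and in Markov equilibria of suitably constructed games (Dana and Montrucchio, 1986). Irregular paths also replace lotteries in finite games (Fudenberg and Maskin, 1991). Here chaos arises as the unique solution of a convex problem in the textbook linear model.

## 2 Model

Two firms interact at dates $t=0,1,\dots$ and discount with factor $\delta\in(0,1)$. Write $\theta=\delta/(1-\delta)$, and let $j$ denote the rival of firm $i$.

**Stage Game.** Firms choose outputs $q_i\in[0,1]$. The price is $2-q_1-q_2$ and marginal cost is $1$. The margin is thus $p=1-q_1-q_2$, and profits are $\pi_i=pq_i$. In the Cournot equilibrium each firm produces $1/3$ and earns $1/9$. A monopolist produces $1/2$ and earns $1/4$. A profile is *interior* if $p,q_1,q_2>0$.

**Solution Concept.** Monitoring is perfect, and *equilibrium* means pure-strategy subgame-perfect equilibrium. A path $(q^t)$ has continuation payoffs
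$$V_i^t=(1-\delta)\sum_{s\ge t}\delta^{s-t}\pi_i(q^s).$$
An equilibrium path is *efficient* if no equilibrium path Pareto dominates it at date $0$.

### Preliminaries

**Restraint.** Firm $i$'s static best reply is $b_i=(1-q_j)/2$. Call $r_i=b_i-q_i=(p-q_i)/2$ its *restraint*. The two restraints determine the profile:
$$b_i=\frac{1+2r_j-r_i}{3},\quad q_i=\frac{1+2r_j-4r_i}{3},\quad p=b_i+r_i,\quad \pi_i=b_i^2-r_i^2. \tag{1}$$
In particular, the gain from deviating is $r_i^2$.

**Enforceability.** A path is *$w$-enforceable* if
$$(r_i^t)^2\le\theta\,(V_i^{t+1}-w)\qquad\text{for all } i,t. \tag{IC}$$
Equivalently,
$$V_i^t\ge(1-\delta)(b_i^t)^2+\delta w, \tag{2}$$
with equality exactly when (IC) binds.

I use one result from Abreu (1988). It applies because action sets are compact, payoffs are continuous and the stage game has a pure equilibrium. A firm's lowest equilibrium payoff $v$ is attained, and a path is an equilibrium path if and only if it is $v$-enforceable. An *optimal penal code* is a pair of equilibrium paths, each giving $v$ to one of the firms.

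**Full Collusion.** The constant path $(1/4,1/4)$ is an equilibrium path if and only if
$$\theta\,(1/8-v)\ge 1/64. \tag{3}$$
Let $\delta^*$ be the infimum of the discount factors at which (3) holds.

## 3 Example with a stationary carrot

Suppose a punishment lasts one period and is followed by full collusion. When (3) just holds, each firm can be kept at distance $1/8$ from its best reply.

In a symmetric price war, both firms exceed their best replies by $1/8$ and produce $5/12$. By (2), the deviator gets $(7/24)^2$. Substituting this value into (3) gives the familiar threshold $9/32$.

Now let the deviator produce $1/8$ *less* than its best reply. Outputs are $(1/12,7/12)$, the deviator gets $(5/24)^2$, and the threshold falls to $9/56$.

This scheme is still not optimal. By (1), the punisher's overproduction lowers the deviator's best reply twice as fast as the deviator's restraint does. The carrot should therefore favor the punisher, which leads to the study of unequal collusion.

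## 4 Analysis

### 4.1 The Optimal Penal Code

For $w\in[1/36,1/9]$, let $E(w)$ be the set of initial payoffs $V\ge(w,w)$ of $w$-enforceable paths. This set is compact and contains $(1/9,1/9)$. Define
$$H(w)=\max_{V\in E(w)}\ \sqrt{\theta(V_1-w)}+2\sqrt{\theta(V_2-w)}.$$

**Proposition 1.** *Let $\delta\le1/6$. Then $H$ is concave, and $v$ is the unique solution in $[1/36,1/9]$ of*
$$3\sqrt v+H(v)=1.$$
*It satisfies*
$$\sqrt v\le\frac{9-16\delta}{27+24\delta}. \tag{4}$$
*The maximizer $V^\circ$ in the definition of $H(v)$ is unique and efficient. An equilibrium path gives firm 1 the payoff $v$ if and only if*
$$r_1^0=\sqrt{\theta(V_1^\circ-v)},\qquad r_2^0=-\sqrt{\theta(V_2^\circ-v)},\qquad V^1=V^\circ .$$

**Corollary 1.** $0.156<\delta^*\le 9/56<0.161$.

### 4.2 Efficient Collusion

For weights $\lambda\in\mathbb R^2_+\setminus\{0\}$, an equilibrium path is *$\lambda$-optimal* if it maximizes $\lambda\cdot V^0$ among equilibrium paths.

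**Proposition 2.** *Let $\delta<\delta^*$. For each $\lambda$ there is exactly one $\lambda$-optimal path, and these are precisely the efficient paths. An equilibrium path is $\lambda$-optimal if and only if there are weights $\lambda=\lambda^0\le\lambda^1\le\cdots$ such that*
$$3\lambda_i^{t+1}r_i^t=2\lambda_j^tb_j^t-\lambda_i^tb_i^t\qquad\text{for all } i,t, \tag{5}$$
*and $\lambda_i^{t+1}=\lambda_i^t$ whenever firm $i$'s (IC) is slack at $t$. The continuation from date $t$ is then $\lambda^t$-optimal.*

The right side of (5) is the value of restraint by firm $i$. It rises with the weight on the rival. To favor one firm today, the cartel must restrain the other, which has to be rewarded tomorrow. The next result shows that this reward always reverses the ranking.

Call the firm with the larger output the *leader*, $L$, and the other firm the *follower*, $F$.

**Proposition 3.** *Let $\delta<\delta^*$.*

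1. *Exactly one efficient path gives equal payoffs. It is stationary, with a common output $x_s$.*
2. *On every other efficient path, the leader changes each period. The leader has the larger continuation payoff, the follower's (IC) binds, and $r_F>|r_L|$.*
3. *The leader's output $x_t$ determines the continuation path up to the names of the firms. It obeys $x_{t+1}=f(x_t)$ for a continuous map $f$ of an interval $[x_s,\bar x]$ into itself. The map increases strictly up to its maximizer and decreases strictly thereafter.*
4. *There is $\gamma>0$ such that $\liminf_t|q_1^t-q_2^t|\ge\gamma$ on every asymmetric efficient path.*

**Corollary 2.** *Let $\delta<\delta^*$. The optimal penal code is unique. After the first period of a punishment, the punisher leads with an output below $1/2$. The firms then alternate forever.*

### 4.3 The Long Run

**Rotation.** Close to the threshold, the limit is the same from every unequal starting point.

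**Proposition 4.** *Let $3/20\le\delta<\delta^*$. Every asymmetric efficient path converges to the same two-period cycle, up to phase. In that cycle the leader produces the monopoly output $1/2$. Along the optimal punishment, the leader's output increases strictly from date $1$ on, so the punishment never becomes periodic.*

**Chaos.** With less patience, efficient play can follow an arbitrary binary pattern.

**Proposition 5.** *There is $\delta_0>0$ such that the following holds for $\delta<\delta_0$. For every sequence $(\sigma_k)_{k\ge0}$ in $\{-1,1\}$, there is an efficient path on which all incentive constraints bind and*
$$r_1^{2k}<0,\qquad \operatorname{sign} r_2^{2k+1}=\sigma_k\qquad\text{for all } k .$$
*There are efficient paths of every even least period, and uncountably many that converge to no cycle. The topological entropy of $f$ is at least $\frac12\log 2$.*

## 5 Implications

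**Lasting Effects of a Deviation.** Under symmetric punishments, a deviation is forgotten after one period. Under the optimal punishment, a cartel that starts with equal shares never returns to them. By Proposition 4, no finite automaton generates the optimal punishment path when $3/20\le\delta<\delta^*$.

**Market Shares.** Stable market shares are often read as a sign of collusion. Here, all efficient agreements but one have shares that fluctuate forever, although demand and costs are constant.

**Lotteries.** The fluctuations do not stand in for public randomization. Allowing it changes neither the worst payoff nor the efficient frontier (Remark 1 in the Appendix).

**Scope.** The results concern two firms, linear demand and pure strategies. The worst payoff is characterized by a concave equation rather than in closed form, and only for $\delta\le1/6$. Propositions 1–3 cover every $\delta<\delta^*$, but I do not classify the limit sets of $f$ between $\delta_0$ and $3/20$. Proposition 5 does not assert that most efficient paths are chaotic.

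## 6 Conclusion

In the linear duopoly, Abreu's nonstationary efficient paths are the orbits of one single-peaked map. Reversals occur in every period, equal sharing is unstable, and impatience can make optimal collusion chaotic. The corresponding dynamics with more firms or nonlinear demand remain open.

# Appendix

## A Useful Lemmas

**Lemma 1.** *Let $\delta\le1/6$. Then $1/36\le v\le1/9$. If $w\ge1/36$, $V_1+V_2\le1/4$ and $r_i^2\le\theta(V_i-w)$ for both $i$, then $r$ defines an interior profile through (1).*

*Proof.* A firm can produce nothing, and repeated Cournot play is an equilibrium. So $0\le v\le1/9$.

Since $\theta\le1/5$, every equilibrium profile has $r_1^2+r_2^2\le1/20$. By Cauchy–Schwarz, $|2r_2-r_1|\le1/2$, so $b_1\ge1/6$. Applying (2) to a worst path for firm 1 gives $v\ge(b_1^0)^2\ge1/36$.

Under the hypotheses of the second claim, $r_1^2+r_2^2\le7/180<1/20$. Hence $|2r_j-4r_i|<1$ and $|2r_1+2r_2|<1$, so outputs and margin are positive. ∎

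**Lemma 2 (Mixing).** *Let $q,\tilde q$ be interior. There is a smooth curve $\hat q(\alpha)$, $\alpha\in[0,1]$, of interior profiles with $\hat q(0)=q$ and*
$$\hat\pi_i\ge(1-\alpha)\pi_i+\alpha\tilde\pi_i,\qquad \hat r_i^2\le(1-\alpha)r_i^2+\alpha\tilde r_i^2 .$$
*If $q\neq\tilde q$ and $0<\alpha<1$, either both profit inequalities or both restraint inequalities are strict.*

*Proof.* Let a bar denote the average with weights $1-\alpha$ and $\alpha$. Put
$$p^\dagger=\big(\overline{p^2}\big)^{1/2},\qquad q_i^\dagger=\bar\pi_i/p^\dagger,\qquad e=1-p^\dagger-q_1^\dagger-q_2^\dagger .$$
Because $\pi_1+\pi_2=p-p^2$, we have $e=(p^\dagger-\bar p)/p^\dagger\ge0$.

Define $\hat q_i=q_i^\dagger+e/3$. The resulting margin is $p^\dagger+e/3$, so $\hat\pi_i\ge\bar\pi_i$ and $\hat r_i=(p^\dagger-q_i^\dagger)/2$. The restraint inequality follows because
$$r_i^2=\frac{(p^2-\pi_i)^2}{4p^2}$$
is jointly convex in $(p^2,\pi_i)$.

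Let $0<\alpha<1$. If $p\ne\tilde p$, then $e>0$ and both profit inequalities are strict. If $p=\tilde p$ and $q\ne\tilde q$, then $\hat r=\bar r$ and $r_i\ne\tilde r_i$ for both $i$. Both restraint inequalities are then strict. ∎

Let $\delta\le1/6$ and $w,\tilde w\ge1/36$. Mixing a $w$-enforceable and a $\tilde w$-enforceable path date by date gives a $\bar w$-enforceable path with at least the average payoffs. Therefore $H$ is concave, and the set
$$K=\{V\in\mathbb R^2: V\le V'\text{ for some }V'\in E(v)\}$$
is convex.

## B The Optimal Penal Code

### Proof of Proposition 1

Let $\varphi(w)=3\sqrt w+H(w)$, a concave function.

**Step 1. The worst paths.** On a worst path for firm 1, (2), (1) and (IC) give
$$\sqrt v\ \ge\ b_1^0=\frac{1+2r_2^0-r_1^0}{3}\ \ge\ \frac{1-H(v)}{3}. \tag{6}$$
Conversely, take a maximizer $V^\circ$ and form a path as in the statement. Its first profile is admissible by Lemma 1. It satisfies (IC), so it is an equilibrium path. Firm 1 receives $(1-\delta)(1-H(v))^2/9+\delta v$, which must be at least $v$.

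Both inequalities in (6) are therefore equalities. This proves $\varphi(v)=1$ and the description of the worst paths. The objective defining $H(v)$ is strictly increasing and strictly concave, and $K$ is convex. So $V^\circ$ is efficient and unique.

**Step 2. Uniqueness of the root.** The constant path with $r_1=r_2=r$ pays $(1+2r-8r^2)/9$. For small $r>0$ it is $1/9$-enforceable and pays more than $1/9$. Thus $\varphi(1/9)>1$ and $v<1/9$. By concavity, $\varphi<1$ to the left of $v$ and $\varphi>1$ to its right.

**Step 3. The bound.** On that constant path, (IC) reads $r^2\le\delta(b^2-w)$ with $b=(1+r)/3$. It holds with equality at
$$r_0=\frac{8\delta}{9+8\delta},\qquad w_0=\frac{(1-3r_0)^2}{9}\in[1/36,1/9].$$
Hence $H(w_0)\ge3r_0$ and $\varphi(w_0)\ge1$. By Step 2, $v\le w_0$, which is (4). ∎

**Remark 1.** By Jensen's inequality, the construction in Lemma 2 applies to any lottery. Let $v'$ be the worst payoff with public randomization. The proof of Lemma 1 gives $v'\ge1/36$. Every equilibrium payoff is then weakly dominated by a point of $E(v')$, so (6) gives $\varphi(v')\ge1$. Thus $v'=v$, and the efficient frontier is unchanged.

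### Proof of Corollary 1

At $\delta=9/56$ we have $r_0=1/8$. The constant path in Step 3 is then full collusion, and it is an equilibrium path because $v\le w_0$.

Now suppose (3) holds with $\theta\le0.185$. Then $v<0.04055$. Cauchy–Schwarz and $V_1+V_2\le1/4$ give
$$1=3\sqrt v+H(v)\le3\sqrt v+\sqrt{1.85\,(1/8-v)}.$$
The right side increases on $[0,0.04055]$. At the upper endpoint it is less than $0.6042+0.3953<1$, a contradiction. Hence $\delta^*\ge0.185/1.185>0.156$. ∎

## C Efficient Collusion

From now on $\delta<\delta^*$, so Lemma 1 applies and (3) fails. On any equilibrium path,
$$(r_1+r_2)^2\le4\theta(1/8-v)<1/16,$$
and hence $p<1/2$. The derivative of $\pi_i(\kappa q)$ at $\kappa=1$ is $q_i(2p-1)<0$. This gives the following fact.

**Observation 1.** *At any equilibrium profile, scaling down both outputs raises both profits to first order.*

### Proof of Proposition 2

**Step 1. Uniqueness.** Equilibrium paths form a compact set in the product topology, so a $\lambda$-optimal path exists. Suppose two such paths differ at date $t$, and mix them with $\alpha=1/2$.

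By Lemma 2, either both payoffs exceed their averages, or both constraints are slack at $t$. In the second case, scale down the date-$t$ outputs slightly. This raises both payoffs and preserves every constraint. Either case contradicts optimality.

Uniqueness implies that the $\lambda$-optimal path is efficient and depends continuously on $\lambda$. Conversely, convexity of $K$ gives every efficient payoff a supporting vector of weights.

**Step 2. Necessity.** The pair $(r^0,V^1)$ maximizes $\lambda\cdot[(1-\delta)\pi(r)+\delta V']$ subject to
$$V'\in K,\qquad(1-\delta)r_i^2\le\delta(V_i'-v)\quad(i=1,2).$$
The feasible set is convex, so the pair also maximizes the linearization of the objective at that pair. The point $r=0$, $V'=(1/9,1/9)$ satisfies both inequalities strictly.

There are therefore multipliers $m_i\ge0$ that vanish on slack constraints. Put $\lambda^1=\lambda+m$. Maximizing the Lagrangian over $r$ gives (5). Maximizing over $V'$ shows that the continuation is $\lambda^1$-optimal. Repeat at every date.

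**Step 3. Sufficiency.** Suppose the weights exist. Put $m^t=\lambda^{t+1}-\lambda^t$ and
$$\Psi_t(q)=\sum_i\big[\lambda_i^t(\pi_i-v)-m_i^tr_i^2\big].$$
By (5), $q^t$ is a critical point of $\Psi_t$. It maximizes $\Psi_t$ among interior profiles. Otherwise, the curve from Lemma 2 toward a better profile would raise $\Psi_t$ to first order.

For any equilibrium path $(\tilde q^t)$, let $\tilde S^t=\sum_i\lambda_i^t(\tilde V_i^t-v)\ge0$. By (IC),
$$\tilde S^t\le(1-\delta)\Psi_t(\tilde q^t)+\delta\tilde S^{t+1}. \tag{7}$$
Equality holds for the candidate path, so
$$S^0\ge(1-\delta)\sum_t\delta^t\Psi_t(q^t).$$
Comparison with the Cournot profile gives $\Psi_t(q^t)\ge(\lambda_1^t+\lambda_2^t)(1/9-v)$. Hence $\delta^t\lambda^t\to0$, and so $\delta^t\tilde S^t\to0$. Summing (7) yields $\tilde S^0\le S^0$. ∎

### Proof of Proposition 3

Fix a date on an efficient path. Write $\lambda$ for the current weights, $\Lambda$ for the next weights, and $m=\Lambda-\lambda$. Primes denote next-period values. Adding and subtracting the two equations in (5) gives
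$$3(\Lambda_1r_1+\Lambda_2r_2)=\lambda_1b_1+\lambda_2b_2>0, \tag{8}$$
$$(\Lambda_1-\Lambda_2)\,p=m_1b_1-m_2b_2. \tag{9}$$
Also $m\ne0$. Otherwise the profile would be a critical point of $\lambda\cdot\pi$, contrary to Observation 1.

**Step 1. The symmetric path.** By uniqueness, the $(1,1)$-optimal path is symmetric, and it is the only efficient path with equal payoffs. Its continuations are also efficient with equal payoffs, so it is stationary. Denote its restraint and best reply by $r_s$ and $b_s$. By (5), $r_s>0$ and $m_1=m_2>0$. Both constraints therefore bind:
$$r_s^2=\delta(b_s^2-v). \tag{10}$$

Along this path, (5) multiplies $(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$ by $-3$ each period. So only equal weights support it. On any efficient path, exchanging the firms' names shows that $(\lambda_1-\lambda_2)(V_1-V_2)\ge0$. Together these facts give
$$\operatorname{sign}(V_1-V_2)=\operatorname{sign}(\lambda_1-\lambda_2). \tag{11}$$

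**Step 2. Reversal.** Let $\lambda_1>\lambda_2$, and suppose $\Lambda_1\ge\Lambda_2$. By (9) and $m\ne0$, we have $m_1>0$, so firm 1's constraint binds. Since $V_1>V_2$, (2) gives $b_1>b_2$, that is, $r_1<r_2$. Since $V_1'\ge V_2'$, (IC) gives $|r_1|\ge|r_2|$. Thus $r_1<0$ and $\Lambda_1r_1+\Lambda_2r_2\le0$, contradicting (8).

Hence $\Lambda_2>\Lambda_1\ge\lambda_1>\lambda_2$. Firm 2's constraint binds and $V_2'>V_1'$, so $|r_2|>|r_1|$. By (8), $r_2>0$. Finally, $q_1-q_2=2(r_2-r_1)>0$, so firm 1 is the leader. This proves part 2.

**Step 3. The map.** As $\rho$ ranges over $[0,1]$, firm 1's initial output $x$ on the $(1,\rho)$-optimal path ranges over a compact interval. The follower's binding constraint gives
$$V_F=(1-\delta)(1-x)^2/4+\delta v .$$
So $x$ determines the efficient payoff pair, and hence the path. The path depends continuously on $x$ by compactness. This defines the continuous map $f$.

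The gap $V_L-V_F$ increases strictly with $x$, so the interval has the form $[x_s,\bar x]$. Also $f(x_s)=x_s$, and $f(x)>x_s$ for $x>x_s$.

**Step 4. Equal sharing repels.** As $x\downarrow x_s$, the supporting weight ratio tends to $1$ by (11). By (5), both multipliers are then positive, so both constraints bind. Using $b_L-b_F=r_F-r_L$,
$$\frac{|V_1'-V_2'|}{|V_1-V_2|}=\frac{(r_F^2-r_L^2)/\theta}{(1-\delta)(b_L^2-b_F^2)}=\frac{r_L+r_F}{\delta(b_L+b_F)}\ \longrightarrow\ \frac{r_s}{\delta b_s}.$$
Since $H(v)\ge3r_s$, we have $b_s-\sqrt v=(r_s+H(v))/3\ge4r_s/3$. By (10), the limit is at least $4/3$.

Thus $f(x)>x$ on some interval $(x_s,x_s+\eta]$. On $[x_s+\eta,\bar x]$, $f$ is bounded away from $x_s$. So all asymmetric orbits eventually remain in one compact subset of $(x_s,\bar x]$. The output gap has a positive minimum there, which proves part 4.

**Step 5. The weight ratio is unique.** On an asymmetric path put $\rho=\lambda_F/\lambda_L$. Next period's ratio is $\rho'=\Lambda_L/\Lambda_F$, where $L$ and $F$ refer to today's roles. Solving (5) gives
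$$\lambda_Lb_L=\Lambda_Lr_L+2\Lambda_Fr_F,\qquad\lambda_Fb_F=2\Lambda_Lr_L+\Lambda_Fr_F. \tag{12}$$
With $M(\nu)=(1+2\nu)/(2+\nu)$, it follows that
$$\rho=\frac{b_L}{b_F}\,M\!\left(\rho'\,\frac{r_L}{r_F}\right). \tag{13}$$
Equations (12) and (5), with $\Lambda_L\ge\lambda_L$ and $x=b_L-r_L$, also give
$$\rho'x\ge2r_F,\qquad 2\rho\, b_F=b_L+3\frac{\Lambda_L}{\lambda_L}r_L . \tag{14}$$
If the leader's constraint is slack, then $\Lambda_L=\lambda_L$ and the first relation is an equality.

Suppose the leader's constraint is slack at some date. Then (14) determines $\rho$ at that date, and (13) determines all earlier ratios.

Otherwise all constraints bind, and $r_i^2=\delta(b_i'^2-v)$ at every date. Put $z=\rho b_F/b_L$. Then (13) reads $z_t=M(\kappa_tz_{t+1})$, where $\kappa_t$ depends only on the path and
$$\kappa_t^2=\frac{1-v/(\min_i b_i^{t+1})^2}{1-v/(\max_i b_i^{t+1})^2}.$$
By Step 4, both $|\kappa_t|$ and $z_t$ are bounded away from $1$.

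In the coordinate $\operatorname{artanh}z$, the map $M$ is a translation, and multiplication by $\kappa_t$ has Lipschitz constant at most $|\kappa_t|$. Two supporting sequences are a bounded distance apart in this coordinate, and each backward step contracts their distance by a fixed factor. They therefore coincide.

**Step 6. The map is single-peaked.** Fix $x'>x_s$ and suppose $f(x)=x'$. The value $x'$ determines $r_F$, the bound $R$ that (IC) imposes on $|r_L|$, and, by Step 5, $\rho'$.

Given $r_F$, the output $x$ decreases strictly in $r_L$. So (14) says that $r_L\le\hat r$ for a number $\hat r$ determined by $x'$, with equality if $|r_L|<R$. Hence $r_L\in\{-R,\min(R,\hat r)\}$. Every point therefore has at most two preimages.

Let $\hat x$ maximize $f$. Since $f$ attains its minimum at $x_s$, a failure of strict increase on $[x_s,\hat x]$ would give some value three preimages. This branch covers the whole range of $f$. So $f$ is injective on $(\hat x,\bar x]$, and hence strictly decreasing there. ∎

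### Proof of Corollary 2

Uniqueness and alternation follow from Propositions 1–3 once the continuation is shown to be asymmetric.

Put $R_i=\sqrt{\theta(V_i^\circ-v)}$. Both numbers are positive. Otherwise, moving toward $(1/9,1/9)$ would raise the objective defining $H(v)$ at an infinite rate. The payoff $V^\circ$ is therefore supported by the weights $(1/R_1,2/R_2)$. By (11), $R_1<R_2<2R_1$, so firm 2 leads.

Suppose firm 2's output is at least $1/2$. Then $b_F\le1/4$, and $R_1^2=\delta(b_F^2-v)\le(1/16-v)/6$. Since $1-3\sqrt v=R_1+2R_2<5R_1$, we obtain
$$\tfrac{79}{6}\,v-6\sqrt v+\tfrac{71}{96}<0 .$$
This quadratic in $\sqrt v$ has a negative discriminant, a contradiction. ∎

## D The Long Run

### Proof of Proposition 4

**Step 1. Fixed points.** Let $x>x_s$ be a fixed point of $f$. The profile repeats with the names exchanged, and $\rho'=\rho$. Direct expansion gives
$$4r_Fb_F-x(b_L+3r_L)=(2x-1)(1-2p). \tag{15}$$
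If $x>1/2$, then $r_L<0$. Equations (14) and (15) then give
$$\rho\le\frac{b_L+3r_L}{2b_F}<\frac{2r_F}{x}\le\rho',$$
a contradiction. So $x\le1/2$.

Suppose the leader's constraint binds. Then
$$r_L^2=\delta(b_F^2-v),\qquad r_F^2=\delta(b_L^2-v).$$
Subtracting gives $r_L+r_F=\delta(b_L+b_F)$. Put $\beta=1/(3-\delta)$ and $h=(r_F-r_L)/2>0$. By (1), $b_F=\beta-h$ and $r_L=\delta\beta-h$. The first equation then gives $h^2=\delta\beta^2-\theta v$.

Now $x\le1/2$ means $h\le\beta-1/4$, which is equivalent to
$$v\ge\frac1{16}-\frac{(1-3\delta)^2}{16\,\delta(3-\delta)^2}.$$
The right side increases on $[3/20,1/6]$ and exceeds $0.0469$ at $3/20$. But (4) gives $v\le(11/51)^2<0.0466$ on this interval.

The leader's constraint is therefore slack. By (14), the left side of (15) vanishes, so $x=1/2$.

**Step 2. Convergence.** We know that $f(x)>x$ just above $x_s$ and that $f(\bar x)\le\bar x$. So a fixed point above $x_s$ exists, and it is $1/2$. Moreover, $f(x)>x$ on $(x_s,1/2)$ and $f(x)<x$ for $x>1/2$.

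Suppose $f(x)=1/2$ for some $x<1/2$. Then $r_F$ and $\rho'$ take the same values as at the fixed point, where $\rho'/2=2r_F$. This violates (14). By continuity,
$$x<f(x)<1/2\qquad\text{for }x\in(x_s,1/2).$$
An orbit above $1/2$ either decreases to $1/2$ or enters $(x_s,1/2]$. Every asymmetric orbit thus converges to $1/2$. By Corollary 2, the punishment's continuation starts in $(x_s,1/2)$, so it increases strictly. ∎

### Proof of Proposition 5

The proof constructs paths and weights backward and then applies the sufficiency part of Proposition 2. Put $\varepsilon=2\delta/9$ and define $\mu$ by $v=(1-2\varepsilon\mu)/9$.

**Step 1. The size of the punishment.** By (4), $\mu\ge12-O(\varepsilon)$.

The symmetric path maximizes total payoff, so Cauchy–Schwarz gives $H(v)\le\sqrt{10}\,r_s$. Then (10) gives
$$r_s^2=\delta(b_s-\sqrt v)(b_s+\sqrt v)\le\delta\,\frac{(1+\sqrt{10})\,r_s}{3}\cdot\frac{2+r_s}{3}.$$
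So $r_s\le(1+\sqrt{10})\varepsilon+O(\varepsilon^2)$. Since $2\varepsilon\mu=1-(1-H(v))^2\le2H(v)$, it follows that $\mu\le10+\sqrt{10}+O(\varepsilon)$. For small $\delta$ we can therefore write
$$\mu=c^2+3c+3,\qquad c\in[1.85,\,2.03].$$

**Step 2. The backward equations.** Designate firm 1 as leader at even dates and firm 2 at odd dates. Write $r_F=\varepsilon\ell$ with $\ell>0$, and $r_L=\varepsilon s$. Impose (13) and $r_i^2=\delta(b_i'^2-v)$. As roles alternate, these equations take the form
$$\ell^2=\mu+2\ell'-s'+O(\varepsilon),\qquad s^2=\mu+2s'-\ell'+O(\varepsilon),\qquad \rho=M(\rho's/\ell)+O(\varepsilon).$$

At an odd date, record $(\ell,u,\rho')$, where $s=\sigma u$ and $u>0$. At the preceding even date, choose the negative root $s=-a$, and call the follower's value $\ell_e$. A further backward step gives the record $(\tilde\ell,\tilde u,\tilde\rho)$ of the preceding odd date.

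This defines a continuous map $G_\sigma$ for each $\sigma=\pm1$. Without the error terms, its equations are
$$a^2=\mu+2\sigma u-\ell,\qquad \ell_e^2=\mu+2\ell-\sigma u,$$
$$\tilde\ell^2=\mu+2\ell_e+a,\qquad\tilde u^2=\mu-2a-\ell_e,\qquad \tilde\rho=M\!\Big(-\frac{a}{\ell_e}\,M\big(\sigma\rho'u/\ell\big)\Big).$$

**Step 3. An invariant box.** Let
$$B=[c+2.9,\ c+3.2]\times[0.5,\ c+0.15]\times[0.01,\ 0.42].$$
Ignore the error terms for now. For points of $B$ and $c\in[1.85,2.03]$, substitution gives these enclosures.

| | $\sigma=-1$ | $\sigma=+1$ |
|---|---|---|
| $a^2-c^2$ | $[-0.5,\ 2c-0.9]$ | $[2c+0.8,\ 4c+0.4]$ |
| $\ell_e^2-c^2$ | $[5c+9.3,\ 6c+9.55]$ | $[4c+8.65,\ 5c+8.9]$ |
| $a-c$ | $[-0.15,\ 0.7]$ | $[0.9,\ 1.55]$ |
| $\ell_e-c$ | $[2.8,\ 3.1]$ | $[2.5,\ 2.8]$ |
| $\tilde\ell^2-c^2-6c$ | $[8.45,\ 9.9]$ | $[8.9,\ 10.15]$ |
| $\tilde u^2-c^2$ | $[-1.5,\ 0.5]$ | $[-2.9,\ -1.3]$ |

The last two rows imply $c+2.9<\tilde\ell<c+3.2$ and $0.5<\tilde u<c+0.15$.

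On $B$ we have $u/\ell<0.443$. Hence $\rho'u/\ell<0.187$ and $M(\sigma\rho'u/\ell)\in[0.34,0.63]$. The table also gives $a/\ell_e\in[0.34,0.78]$. For the upper bound when $\sigma=+1$, use
$$\frac{a^2}{\ell_e^2}\le\frac{c^2+4c+0.4}{c^2+4c+8.65}<0.606 .$$
Consequently,
$$\tilde\rho\in[M(-0.4914),\ M(-0.1156)]\subset(0.011,\ 0.41).$$

Both limiting maps send $B$ into its interior, with a margin that is uniform in $c$. All radicands and denominators are bounded away from zero. So for small $\delta$ the exact maps $G_{\pm1}$ send $B$ into itself.

**Step 4. The path is an equilibrium.** The sets $G_{\sigma_1}\circ\cdots\circ G_{\sigma_k}(B)$ are nonempty, so the backward equations can be solved in $B$ over every finite horizon. By compactness there is an infinite sequence $y_k\in B$ with $y_{k-1}=G_{\sigma_k}(y_k)$ for all $k\ge1$. The pair $(y_k,\sigma_k)$ specifies play at dates $2k$ and $2k+1$. The resulting profiles are interior and have the required signs.

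Put $U_i^t=(1-\delta)(b_i^t)^2+\delta v$. The imposed equations give
$$(r_i^t)^2=\theta(U_i^{t+1}-v),\qquad U_i^t=(1-\delta)\pi_i(q^t)+\delta U_i^{t+1}.$$
Since $U$ is bounded, $U=V$. Every constraint thus holds with equality.

**Step 5. The path is efficient.** Start with $\lambda_L=1$ and $\lambda_F=\rho$. Define successive weights by
$$\Lambda_F=\frac{\lambda_Lb_L}{\rho'r_L+2r_F},\qquad\Lambda_L=\rho'\Lambda_F .$$
Together with (13), these definitions give (12), and hence (5).

For small $\delta$, all weight ratios lie in $[0.01,1)$. The ratio $\Lambda_F/\lambda_L$ is at least a positive constant times $1/\varepsilon$. Both weights therefore rise at every date. By Proposition 2, the path is efficient.

**Step 6. Cycles and entropy.** Take a sign sequence of least period $k$. By Brouwer's theorem, the corresponding composition of $k$ maps has a fixed point in $B$. It generates an efficient path of period $2k$. This is the least period, since alternation forces every period to be even.

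At odd dates $|r_2|\ge\varepsilon/2$. So a path cannot converge to a cycle unless its sign sequence is eventually periodic, and only countably many sign sequences are.

Finally, $r_L$ is a uniformly continuous function of $x$. There is thus $\eta>0$ such that two constructed paths with different signs at an odd date have leader outputs at least $\eta$ apart at that date. This gives $2^k$ orbits of $f$ that are $\eta$-separated within $2k$ periods, for every $k$. The topological entropy is therefore at least $\frac12\log2$. ∎
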